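\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}

\title{A short proof of boundary higher integrability for very weak solutions of quasilinear parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

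\begin{document}
\maketitle

\begin{abstract}
Adimurthi and Byun showed that very weak solutions of $u_t-\dv\cA(x,t,\nabla u)=0$, with $\cA$ of $p$-Laplace type and $p>\frac{2n}{n+2}$, have higher integrable gradients up to the lateral boundary of any domain with uniformly $p$-thick complement. We give a short proof of this theorem that uses no Lipschitz truncation, Whitney covering, stopping time argument or Gehring lemma. It rests on a cancellation estimate for the energy on an arbitrary measurable set, which holds because one Fourier multiplier is unitary. The gradient passes from $L^{p-\be}$ to $L^{p+\be}$ in a single step, and the degenerate and singular cases are treated together.

\medskip
\noindent\textbf{R\'esum\'e.} Nous donnons une preuve courte du th\'eor\`eme d'Adimurthi et Byun sur le gain d'int\'egrabilit\'e jusqu'au bord lat\'eral. La troncature lipschitzienne et le lemme de Gehring sont remplac\'es par une estimation issue d'un multiplicateur de Fourier unitaire.

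\medskip
\noindent\emph{Keywords:} parabolic $p$-Laplacian, very weak solutions, Hardy inequality, Fourier multipliers.
\end{abstract}

\section{Introduction}

Let $\Om\subset\RR^n$ be a bounded domain and let $\cA(x,t,\zeta)$ be a vector field with the growth and coercivity of $|\zeta|^{p-2}\zeta$. This note concerns the problem
\begin{equation}\label{main}
\begin{cases}
u_t-\dv\cA(x,t,\nabla u)=0&\text{in }\Om\times(-T,T),\\
u=0&\text{on }\partial\Om\times(-T,T).
\end{cases}
\end{equation}
A solution is called \emph{very weak} if its gradient is only known to lie in $L^{p-\be}$ for some $\be>0$. The energy density $\cA(x,t,\nabla u)\cdot\nabla u$ is then not known to be integrable, so the usual energy estimate is unavailable. Of the domain we ask only that its complement be uniformly $p$-thick (Definition \ref{thick}).

Higher integrability for weak solutions is due to Giaquinta and Struwe \cite{GS} when $p=2$, to Kinnunen and Lewis \cite{KL1} when $p>\frac{2n}{n+2}$, and to Parviainen \cite{Par1,Par2} at the boundary. Very weak solutions of elliptic problems were treated by Iwaniec and Sbordone \cite{IS} and by Lewis \cite{Le93}. Kinnunen and Lewis \cite{KL2} settled the interior parabolic case with a parabolic Lipschitz truncation. Adimurthi and Byun \cite{AB} reached the boundary with a truncation that keeps the boundary values. Such a truncation was also built in \cite{DSSV} under a measure density condition, and the recent interior results \cite{KS,KK} still rely on truncation, directly or through \cite{KL2}. Other approaches exist for weak solutions of linear systems \cite{ABES} and of the $p$-Laplace equation in smooth domains \cite{LZ}.

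We give a new proof of \cite[Theorem 1.1]{AB}, in the following form. The notation is explained in Section \ref{prelim}.

\begin{theorem}\label{main_theorem}
Let $n\ge2$ and $\frac{2n}{n+2}<p<\infty$, and let $\Om^c$ be uniformly $p$-thick with constants $b_0,r_0$. There are $\be_0\in(0,1)$ and $C$, depending only on $n,p,\Lambda_0,\Lambda_1,b_0$, with the following property. Let $\cA$ satisfy \eqref{structure} with $\theta\in L^{p+\be_0}(\Om\times(-T,T))$, let $\be\in(0,\be_0]$, and let $u\in L^{p-\be}(-T,T;W^{1,p-\be}_0(\Om))$ be a very weak solution of \eqref{main}. Then
\begin{equation}\label{qual}
u\in L^{p+\be_0}\big(t_1,T;W_0^{1,p+\be_0}(\Om)\big)\qquad\text{for every }t_1\in(-T,T).
\end{equation}
Moreover, let $\psi=|\nabla u|+\theta$ and $\ga\in[0,\be_0]$. Every cylinder $Q=Q_{\rho,s}(z_0)$ with $2Q\subset\RR^n\times(-T,T)$ satisfies
\begin{equation}\label{general_est}
\fint_Q|\nabla u|^{p+\ga}\,dz\le C\Big(1+K\fint_{2Q}\psi^{p-\be}\,dz\Big)^{\frac{\be+\ga}{d}}\fint_{2Q}\psi^{p-\be}\,dz+C\fint_{2Q}\theta^{p+\ga}\,dz,
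\end{equation}
where
\[
K=\frac{\rho^ns}{\min\{\rho,\sqrt s,r_0\}^{n+2}},\qquad
d=\begin{cases}2-\be&\text{if }p\ge2,\\ p-\be-\frac{(2-p)n}{2}&\text{if }p<2.\end{cases}
\]
In particular, if $s=\rho^2\le r_0^2$, then $K=1$ and
\begin{equation}\label{main_est}
\fint_Q|\nabla u|^{p}\,dz\le C\Big(\fint_{2Q}(|\nabla u|+\theta)^{p-\be}\,dz\Big)^{1+\frac{\be}{d}}+C\fint_{2Q}(1+\theta^p)\,dz.
\end{equation}
\end{theorem}

\begin{remark}\label{reading}
The statement in \cite{AB} is printed with $t_1=-T$ and with no condition on $\rho,s$ in \eqref{main_est}, while the proof there is local in time and is carried out on a standard cylinder. The statement has to be read as above: even for the heat operator, one cannot take $t_1=-T$, and the constant must depend on $s/\rho^2$ and $\rho/r_0$ (Remark \ref{sharp}). On the other hand, we do not need the hypothesis $u\in L^2$ of \cite{AB}; in the interior it was shown to be redundant in \cite{KK}. We also reach exponents above $p$ directly, where \cite{AB} quotes the theory of weak solutions.
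\end{remark}

The idea is as follows. If $w$ is smooth, compactly supported and $w_t=\dv F$, then $\int F\cdot\nabla w\,dz=0$. This cancellation survives on every measurable set $E$, in the form
\begin{equation}\label{idea}
\Big|\int_EF\cdot\nabla w\,dz\Big|\le C\,\|(\nabla w,F)\|_{L^{\sigma'}(E)}\|(\nabla w,F)\|_{L^{\sigma}(E^c)},\qquad1<\sigma<\infty.
\end{equation}
When $E$ is a sublevel set of $|\nabla w|+|F|$ and $\sigma$ is close to $1$, very little integrability is needed. A version of \eqref{idea} holds in an arbitrary domain at the price of a term $|u|/\dist(x,\Om^c)$, which Hardy's inequality controls. Integrating over the levels against a slowly varying weight then gives a Caccioppoli inequality at the exponent $p+\ga$. Apart from textbook facts, the only results we quote are the Marcinkiewicz multiplier theorem and the two theorems of Lewis and Maz'ya on capacity that \cite{AB} also quotes.

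Several ingredients have precedents. The multiplier behind \eqref{idea} is a parabolic analogue of the Beurling transform, whose unitarity underlies Bojarski's theorem \cite{Boj}. Singular integrals were applied to very weak elliptic solutions in \cite{IS}, and cutting at a level before applying such an operator is a device of real interpolation \cite{JRW,Bou}. The localization in Lemma \ref{domain} imitates the IMS formula for Schr\"odinger operators. Integration over levels and the dichotomy in \eqref{dichotomy} come from \cite{Le93,KL2}. Lemma \ref{pointwise} is Hedberg's argument \cite{Hed} on intrinsic cylinders; closely related interior Sobolev--Poincar\'e and pointwise estimates are proved in \cite{KK}.

Section \ref{prelim} contains the hypotheses and some standard tools. The cancellation estimate is proved in Section \ref{cancel}, and Section \ref{cacc} derives the Caccioppoli and reverse H\"older inequalities on a unit cylinder. Theorem \ref{main_theorem} follows by scaling in Section \ref{final}.

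\section{Preliminaries}\label{prelim}

\subsection{Capacity and Hardy's inequality}

For a compact subset $E$ of a ball $B$, let $\capa_p(E,B)$ be the infimum of $\int|\nabla\varphi|^p\,dx$ over all $\varphi\in C_c^\infty(B)$ with $\varphi\ge1$ on $E$.

\begin{definition}\label{thick}
The set $\Om^c$ is \emph{uniformly $p$-thick} with constants $b_0,r_0>0$ if
\[
\capa_p\big(\overline{B_r(y)}\cap\Om^c,B_{2r}(y)\big)\ge b_0\capa_p\big(\overline{B_r(y)},B_{2r}(y)\big)\qquad\text{for }y\in\partial\Om,\ 0<r\le r_0.
\]
\end{definition}

Write $\delta(x)=\dist(x,\Om^c)$, and let $M_x$ be the uncentred Hardy--Littlewood maximal operator on $\RR^n$. Thickness is used only through the following known facts about Sobolev functions \cite{Haj,KM}; see also \cite{KLV}.

\begin{lemma}\label{hardy}
There are $0<\ve<\min\{1,p-1\}$ and $C$, depending only on $n,p,b_0$, such that with $q=p-\ve$ every $f\in W_0^{1,q}(\Om)$, extended by zero, satisfies
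\begin{align}
\fint_{B_r(x)}|f|\,dy&\le Cr\Big(\fint_{B_{3r}(x)}|\nabla f|^q\,dy\Big)^{1/q}&&\text{if }\delta(x)\le r\le r_0,\label{bp}\\
|f(x)|&\le C\delta(x)\Big(M_x\big(|\nabla f|^q\chi_{B_{3\delta(x)}(x)}\big)(x)\Big)^{1/q}&&\text{for a.e. }x\in\Om\text{ with }\delta(x)\le r_0.\label{ph}
\end{align}
\end{lemma}

\begin{proof}
We recall the derivation. The set $\Om^c\cup B_{4r_0}(x)^c$ is uniformly $p$-thick at all scales, with a constant depending on $n,p,b_0$. By Lewis's theorem \cite{Le88}, it is uniformly $q$-thick for all $q<p$ close enough to $p$, with the same dependence. (For $p>n$ this holds for any $q>n$.) Choose $y\in\Om^c$ with $|x-y|\le r$, so that $B_r(x)\subset B:=B_{2r}(y)\subset B_{3r}(x)$. For $f\in C_c^\infty(\Om)$, Maz'ya's inequality \cite[Section 10.1.2]{Maz}
\[
\capa_q\big(\{f=0\}\cap\overline{B_r(y)},B\big)\fint_B|f|^q\le C\int_B|\nabla f|^q
\]
gives \eqref{bp}, and the general case follows by density. For \eqref{ph}, take $r=\delta(x)$ and combine \eqref{bp} with the standard bound $|f(x)-\fint_{B_r(x)}f|\le CrM_x(|\nabla f|\chi_{B_r(x)})(x)$.
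\end{proof}

\subsection{The nonlinear structure}

We assume that $\cA$ is a Carath\'eodory function and that, for constants $\Lambda_0,\Lambda_1>0$ and measurable functions $h_1,h_2$,
\begin{equation}\label{structure}
\cA(x,t,\zeta)\cdot\zeta\ge\Lambda_0|\zeta|^p-h_1,\qquad|\cA(x,t,\zeta)|\le\Lambda_1|\zeta|^{p-1}+h_2,\qquad\theta^p:=|h_1|+|h_2|^{\frac p{p-1}}.
\end{equation}

\subsection{Notation}

We write $z=(x,t)$ and $Q_{\rho,s}(z_0)=B_\rho(x_0)\times(t_0-s,t_0+s)$. Further, $aQ_{\rho,s}(z_0)=Q_{a\rho,a^2s}(z_0)$, $Q_r=Q_{r,r^2}(0)$ and $B_r=B_r(0)$. The mean of $f$ over $E$ is $(f)_E=\fint_Ef$, and $\sigma'=\sigma/(\sigma-1)$. The exponents $\ve$ and $q=p-\ve>\max\{1,p-1\}$ are those of Lemma \ref{hardy}. We put
\[
\mu=\min\{1,p-1\},\qquad\nu=\min\{1,p/2\},
\]
so that $\mu\le\nu\le1$ and $\{\mu,p-\mu\}=\{1,p-1\}$. The hypothesis $p>\frac{2n}{n+2}$ says exactly that $\nu>\frac n{n+2}$. Hence every small $\be_0>0$ satisfies
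\begin{equation}\label{beta}
\be_0\le\frac\ve2\qquad\text{and}\qquad\frac{n+\be_0}{n+2}\le\nu\vartheta,\quad\text{where }\vartheta:=\frac{p-\be_0}{p+\be_0}.
\end{equation}
These conditions imply $d>0$ for $\be\le\be_0$. One more smallness condition, at the end of the proof of Lemma \ref{caccioppoli}, will fix $\be_0$. Throughout, $0<\be\le\be_0$ and $0\le\ga\le\be_0$. Unless stated otherwise, $C$ depends only on $n,p,\Lambda_0,\Lambda_1,b_0$.

\subsection{Very weak solutions}

\begin{definition}
A function $u\in L^{p-\be}(-T,T;W_0^{1,p-\be}(\Om))$ is a \emph{very weak solution} of \eqref{main} if $u_t=\dv G$ in the sense of distributions in $\Om\times(-T,T)$, where $G:=\cA(x,t,\nabla u)$.
\end{definition}

The formulation with Steklov averages in \cite{AB} implies this one, on letting the averaging parameter tend to zero. We extend $u$ and $\theta$ by zero for $x\notin\Om$. With $\psi=|\nabla u|+\theta$, all we use of \eqref{structure} is
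\begin{equation}\label{G}
G\cdot\nabla u\ge\Lambda_0|\nabla u|^p-\theta^p,\qquad|G|\le C\psi^{p-1}.
\end{equation}

\subsection{The maximal function}

Let $M_t$ be the uncentred maximal operator in $t$, and set $\cM f=(M_tM_x|f|^q)^{1/q}$. Then $\cM f\ge(M_x|f|^q)^{1/q}\ge|f|$ almost everywhere, and $\cM f(z)^q\ge\fint_{B\times I}|f|^q$ for every cylinder $B\times I$ containing $z$.

\begin{lemma}\label{maximal}
Let $\Phi(\la)=\la^p\om(\la)$ and $\Phi(0)=0$, where $\om>0$ is locally Lipschitz on $(0,\infty)$ and $\la|\om'(\la)|\le\frac\ve2\om(\la)$. Then $\int\Phi(\cM f)\,dz\le C\int\Phi(|f|)\,dz$. In particular, this holds for $\Phi(\la)=\la^{p-\be}$.
\end{lemma}

\begin{proof}
It is enough to treat $f^*=(M|f|^q)^{1/q}$ with $M=M_x$ or $M=M_t$. The weak $(1,1)$ bound gives $|\{f^*>2\la\}|\le C\la^{-q}\int_{\{|f|>\la\}}|f|^q$. Since $\Phi(2\la)\le C\Phi(\la)$ and $\Phi(\la)\la^{-q-\ve/2}$ is nondecreasing,
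\[
\int\Phi(f^*)\le C\int_0^\infty\Phi(\la)|\{f^*>2\la\}|\frac{d\la}\la\le C\int|f|^q\int_0^{|f|}\frac{\Phi(\la)}{\la^{q}}\frac{d\la}{\la}\le C\int\Phi(|f|).\qedhere
\]
\end{proof}

\subsection{Two standard lemmas}

\begin{lemma}[{\cite[Lemma 6.1]{Giu}}]\label{iteration}
Let $A,N>0$. If $f\ge0$ is bounded and $f(r)\le\frac12f(R)+A(R-r)^{-N}$ for all $1\le r<R\le2$, then $f(1)\le C(N)A$.
\end{lemma}

\begin{lemma}\label{poincare}
Let $u$ be a very weak solution and $Z=B_r(x)\times I$, where $r\le r_0$ and $I\subset(-T,T)$ is an interval. Put $Z^*=B_{3r}(x)\times I$ and suppose that $\fint_{Z^*}\psi^q\,dz\le\ell^q$. Then
\[
\fint_Z|u-(u)_Z|\,dz\le C\Big(r\ell+\frac{|I|}r\ell^{p-1}\Big).
\]
If $B_r(x)\not\subset\Om$, then even $\fint_Z|u|\,dz\le Cr\ell$.
\end{lemma}

\begin{proof}
If $B_r(x)\not\subset\Om$, integrate \eqref{bp} in time. Otherwise take $\eta\in C_c^\infty(B_r(x))$ with $\int\eta=1$ and $|\eta|+r|\nabla\eta|\le Cr^{-n}$, and let $a(t)=\int u(\cdot,t)\eta$. Poincar\'e's inequality gives $\fint_Z|u-a(t)|\,dz\le Cr\ell$. By the equation $a'=-\int G\cdot\nabla\eta$. Since $q>p-1$, the oscillation of $a$ on $I$ is therefore at most $C|I|r^{-1}\ell^{p-1}$.
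\end{proof}

\section{Cancellation of the energy on measurable sets}\label{cancel}

The two lemmas of this section replace the construction of a test function. They use neither \eqref{structure} nor any property of the bounded open set $\Om$. Here $1<\sigma<\infty$, and $C$ depends only on $n$ and $\sigma$.

\subsection{The whole space}

\begin{lemma}\label{space}
Let $w,F,f$ have compact support in $\RR^{n+1}$ and satisfy $w_t=\dv F-f$. For $\kappa,m>0$, define the $\RR^{n+1}$-valued functions
\[
X=(\kappa\nabla w,\,mw),\qquad Y=(F/\kappa,\,f/m),
\]
and let $V=|X|+|Y|$. If $E$ is measurable and $V\in L^\sigma(\RR^{n+1})\cap L^{\sigma'}(E)$, then
\[
\Big|\int_E(F\cdot\nabla w+fw)\,dz\Big|\le C\|V\|_{L^{\sigma'}(E)}\|V\|_{L^\sigma(E^c)}.
\]
\end{lemma}

\begin{proof}
Let $(\xi,\tau)$ be the Fourier variables and let $a$ be the column vector $(i\kappa\xi,m)\in\mathbb C^{n+1}$. Let $S$ be the Fourier multiplier with matrix symbol
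\[
\mathsf s(\xi,\tau)=\frac{2aa^*}{|a|^2+i\tau}-\mathrm{Id}.
\]
This matrix equals $-\mathrm{Id}$ on $a^\perp$ and multiplies $a$ by $\frac{|a|^2-i\tau}{|a|^2+i\tau}$, so it is unitary. Also $\mathsf s(-\xi,-\tau)=\overline{\mathsf s(\xi,\tau)}$, so $S$ maps real functions to real functions.

The operator $S$ is bounded on $L^\sigma$ and $L^{\sigma'}$, uniformly in $\kappa,m$. Indeed, dilations of $\xi$ and $\tau$ reduce this to $\kappa=m=1$. The entries of $\mathsf s$ then belong to the algebra generated by $1$ and the bounded functions $\xi^\alpha/(1+|\xi|^2+i\tau)$, $|\alpha|\le2$. This algebra is invariant under the operators $\xi_j\partial_{\xi_j}$ and $\tau\partial_\tau$. By the Marcinkiewicz theorem \cite[Chapter IV, Section 6]{Ste}, a bounded symbol that stays bounded under all products of these operators is an $L^\sigma$ multiplier for every $1<\sigma<\infty$. By Plancherel's theorem and density,
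\begin{equation}\label{unitary}
\langle S\varphi_1,S\varphi_2\rangle=\langle\varphi_1,\varphi_2\rangle:=\int\varphi_1\cdot\varphi_2\,dz\qquad\text{for }\varphi_1\in L^\sigma,\ \varphi_2\in L^{\sigma'}.
\end{equation}

Put $P=X+Y$ and $N=X-Y$. We claim that $P=SN$. By mollification it suffices to check this for smooth $w,F,f$. We have $\hat X=a\hat w$, and the equation reads $i\tau\hat w=-a^*\hat Y$. Hence $a^*\hat N=(|a|^2+i\tau)\hat w$, and $\mathsf s\hat N=2\hat X-\hat N=\hat P$ as claimed.

The claim and \eqref{unitary} give
\[
\int_E|P|^2\,dz=\langle P\chi_E,SN\rangle,\qquad\int_E|N|^2\,dz=\langle SN,S(N\chi_E)\rangle=\langle P,S(N\chi_E)\rangle.
\]
When we subtract, the term $\langle P\chi_E,S(N\chi_E)\rangle$ cancels, leaving
\[
4\int_EX\cdot Y\,dz=\langle P\chi_E,S(N\chi_{E^c})\rangle-\langle P\chi_{E^c},S(N\chi_E)\rangle.
\]
Since $X\cdot Y=F\cdot\nabla w+fw$, H\"older's inequality finishes the proof.
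\end{proof}

\subsection{An arbitrary domain}

\begin{lemma}\label{domain}
Let $Q$ be a cylinder, and suppose that $v_t=\dv G$ in $D=Q\cap(\Om\times\RR)$. Let $\kappa,h>0$, and let $\phi\in C_c^\infty(Q)$ satisfy $|\phi|+h|\nabla\phi|+h^2|\phi_t|\le C(n)$. Put $\delta_h=\min\{\delta,h\}$ and
\[
e=G\cdot\nabla(\phi^2v)-\tfrac12(\phi^2)_t\,v^2,\qquad U=\kappa\Big(|\nabla v|+\frac{|v|}{\delta_h}\Big)+\frac{|G|}\kappa+\frac{|v|}h.
\]
If $E\subset D$ is measurable and $U\in L^\sigma(D)\cap L^{\sigma'}(E)$, then
\[
\Big|\int_Ee\,dz\Big|\le C\|U\|_{L^{\sigma'}(E)}\|U\|_{L^\sigma(D\setminus E)}.
\]
\end{lemma}

\begin{proof}
For $j\in\mathbb Z$, consider the layer $\Om_j=\{x\in\Om:|j+\log_2\delta_h(x)|<1\}$ and the Lipschitz function
\[
\eta_j=\cos\big(\tfrac\pi2(j+\log_2\delta_h)\big)\chi_{\Om_j},
\]
which has compact support in $\Om$. Each point of $\Om$ lies in at most two layers, and $\sum_j\eta_j^2=1$ in $\Om$. On $\Om_j$, the quantity $1/\delta_h$ is comparable to $2^j$. Thus $\phi_j=\eta_j\phi$ satisfies $|\nabla\phi_j|\le C2^j\chi_{\Om_j}$ and $|\partial_t\phi_j|\le Ch^{-2}\chi_{\Om_j}$ almost everywhere.

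The functions
\[
w=\phi_jv,\qquad F=\phi_jG,\qquad f=G\cdot\nabla\phi_j-v\,\partial_t\phi_j
\]
have compact support in $D$ and satisfy $w_t=\dv F-f$ in $\RR^{n+1}$. Moreover,
\[
e_j:=F\cdot\nabla w+fw=G\cdot\nabla(\phi_j^2v)-\tfrac12(\phi_j^2)_t\,v^2
\]
is linear in $\phi_j^2$, so $\sum_je_j=e$. Apply Lemma \ref{space} with $m=2^j\kappa+1/h$. Then $|f|/m\le C(|G|/\kappa+|v|/h)\chi_{\Om_j}$, and so $V\le CU\chi_{\Om_j}$. This gives
\[
\Big|\int_Ee_j\,dz\Big|\le C\|U\chi_{\Om_j}\|_{L^{\sigma'}(E)}\|U\chi_{\Om_j}\|_{L^\sigma(D\setminus E)}.
\]
We may sum over $j$, since $\sum_j|e_j|\le CU^2\in L^1(E)$. H\"older's inequality for series and $\sum_j\chi_{\Om_j}\le2$ give the result.
\end{proof}

\section{The Caccioppoli and reverse H\"older inequalities}\label{cacc}

In this section we work at unit scale. We assume that $r_0\ge9$ and that $u$ is a very weak solution in $\Om\times(-81,81)$. We set
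\[
v=u-c,\qquad\text{where }c=\begin{cases}(u)_{Q_3}&\text{if }B_3\subset\Om,\\0&\text{otherwise.}\end{cases}
\]

\subsection{A Caccioppoli inequality above the natural exponent}

\begin{lemma}\label{caccioppoli}
There is $\be_0=\be_0(n,p,\Lambda_0,\Lambda_1,b_0)>0$, satisfying \eqref{beta}, with the following property. If $b\in L^{p+\ga}(Q_2)$ is such that $b\ge\theta$ and $|v|\le b^\mu+b^\nu$ in $Q_2$, then
\[
\int_{Q_1}|\nabla u|^{p+\ga}\,dz\le C\int_{Q_2}\big(|\nabla u|^{p-\be}+b^{p-\be}+b^{p+\ga}\big)\,dz.
\]
\end{lemma}

\begin{proof}
Until $\be_0$ is fixed at the end, the constants $C$ are uniform over all $\be_0$ satisfying \eqref{beta}. Let $1\le r<R\le2$ and $h=(R-r)/4$. Choose $\phi\in C_c^\infty(Q_{r+h})$ as in Lemma \ref{domain} with $\phi=1$ on $Q_r$. Let $D=Q_{r+h}\cap(\Om\times\RR)$, and let $e$ be as in that lemma. On $D$ define
\[
b_h=h^{-1/\mu}b,\qquad g=\cM(|\nabla u|\chi_{Q_R})+b_h.
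\]
By Lemma \ref{maximal}, $g\in L^{p-\be}(D)$. Almost everywhere in $D$ we have
\begin{equation}\label{g}
\psi\le g,\qquad\frac{|v|}h\le b_h^\mu+b_h^\nu\le g^\mu+g^\nu,\qquad\frac{|v|}{\delta_h}\le Cg+\frac{|v|}h.
\end{equation}
For the last inequality, note that if $(x,t)\in D$ and $\delta(x)<h$, then $c=0$ and $B_{3\delta(x)}(x)\subset B_R$, so \eqref{ph} applies.

\medskip
\noindent\textbf{Step 1: a single level.} We claim that for every $\la\ge1$,
\begin{equation}\label{level}
I(\la):=\int_{D\cap\{g\le\la\}}e\,dz\qquad\text{satisfies}\qquad|I(\la)|\le C\int_Dg^p\min\Big\{\frac g\la,\frac\la g\Big\}^{\ve}dz.
\end{equation}
We use Lemma \ref{domain} with $E=D\cap\{g\le\la\}$, $\kappa=\la^{(p-2)/2}$ and $\sigma=q/(p-\mu)>1$. By \eqref{G}, \eqref{g} and $\la\ge1$,
\[
\frac U{\la^{p/2}}\le C\Big(\frac g\la+\frac{g^{p-1}}{\la^{p-1}}+\frac{g^\mu+g^\nu}{\la^\nu}\Big)\le C\max\Big\{\Big(\frac g\la\Big)^\mu,\Big(\frac g\la\Big)^{p-\mu}\Big\}.
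\]
In particular, $U$ is bounded on $E$ and belongs to $L^\sigma(D)$. The lemma and Young's inequality give
\[
|I(\la)|\le C\la^p\int_E\Big(\frac g\la\Big)^{\mu\sigma'}dz+C\la^p\int_{D\setminus E}\Big(\frac g\la\Big)^{p-\ve}dz.
\]
Since $p\ge2\mu$, we have $\mu\sigma'=\mu\frac{p-\ve}{\mu-\ve}\ge p+\ve$, and \eqref{level} follows.

\medskip
\noindent\textbf{Step 2: integration over the levels.} For $k\ge1$, let
\[
\om(\la)=\min\{\la^\ga,k\la^{-\be_0}\},\qquad\Phi(\la)=\la^p\om(\la).
\]
Then $\om(1)=1$ and $\la|\om'(\la)|\le\be_0\om(\la)$. Hence $\Phi$ is increasing and
\begin{equation}\label{slow}
\om(\la)\le\max\{\la/y,\,y/\la\}^{\be_0}\,\om(y)\qquad\text{for }\la,y>0.
\end{equation}
As $\be_0\le\ve/2$, it follows that
\begin{equation}\label{kernel}
\int_0^\infty|\om'(\la)|\min\Big\{\frac y\la,\frac\la y\Big\}^\ve d\la\le\be_0\,\om(y)\int_0^\infty\min\Big\{\frac y\la,\frac\la y\Big\}^{\ve/2}\frac{d\la}\la=\frac{4\be_0}\ve\,\om(y).
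\end{equation}
Writing $\om(\max\{g,1\})=-\int_1^\infty\om'(\la)\chi_{\{g\le\la\}}\,d\la$ and integrating against $e$, we find
\[
I(1)+\int_{D\cap\{g>1\}}\om(g)\,e\,dz=-\int_1^\infty\om'(\la)I(\la)\,d\la.
\]
Fubini's theorem applies here because $|e|\le C(1+g)^p$, $\int_y^\infty|\om'|\,d\la\le ky^{-\be_0}$ and $g\in L^{p-\be_0}(D)$. By \eqref{level} and \eqref{kernel},
\begin{equation}\label{upper}
\int_{D\cap\{g>1\}}\om(g)\,e\,dz\le C\int_Dg^{p-\be}\,dz+C\be_0\int_D\Phi(g)\,dz.
\end{equation}

\medskip
\noindent\textbf{Step 3: coercivity.} We have $\theta\le b_h\le g$ and $|v|/h\le2(1+b_h)^\nu$, where $\nu\le1$ and $2\nu\le p$. On $\{g>1\}$, \eqref{G} therefore gives
\[
\Lambda_0\phi^2|\nabla u|^p\le e+\theta^p+Cg^{p-1}\frac{|v|}h+C\frac{v^2}{h^2}\le e+Cg^{p-1}(1+b_h).
\]
On the same set $\om(g)g^{p-1}\le g^{p-\be}$, since $\be+\ga\le1$. Thus \eqref{upper} yields
\begin{equation}\label{coercive}
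\int_{D\cap\{g>1\}}\om(g)\phi^2|\nabla u|^p\,dz\le C\int_D\Big(g^{p-\be}+\be_0\Phi(g)+\om(g)g^{p-1}b_h\Big)dz.
\end{equation}
Next, for $0\le y\le g$,
\begin{equation}\label{dichotomy}
\Phi(y)\le\be_0\Phi(g)+2\om(g)y^p,\qquad\om(g)g^{p-1}y\le\be_0\Phi(g)+\Phi(y/\be_0).
\end{equation}
Indeed, if $y\le\be_0g$, the first term on each right-hand side suffices, by \eqref{slow} and $p-\be_0>1$. If $y>\be_0g$, the second term suffices, by \eqref{slow}, the bound $\be_0^{-\be_0}\le2$ and the monotonicity of $\Phi$.

We combine \eqref{coercive} with the first inequality in \eqref{dichotomy} for $y=|\nabla u|$ and the second for $y=b_h$. On $\{g\le1\}$ we simply use $\Phi(|\nabla u|)\le g^{p-\be}$. The result is
\[
\int_{Q_r}\Phi(|\nabla u|)\,dz\le C\int_D\Big(g^{p-\be}+\be_0\Phi(g)+\Phi(b_h/\be_0)\Big)dz.
\]

\medskip
\noindent\textbf{Step 4: absorption.} Insert the definitions of $g$ and $b_h$, and use Lemma \ref{maximal} together with $\Phi(2\la)\le C\Phi(\la)$ and $\Phi(\la)\le\la^{p+\ga}$. We obtain
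\[
\int_{Q_r}\Phi(|\nabla u|)\,dz\le C_*\be_0\int_{Q_R}\Phi(|\nabla u|)\,dz+\frac{C\be_0^{-p-1}}{(R-r)^{(p+1)/\mu}}\int_{Q_2}\big(|\nabla u|^{p-\be}+b^{p-\be}+b^{p+\ga}\big)dz,
\]
where $C_*$ and $C$ depend only on $n,p,\Lambda_0,\Lambda_1,b_0$. Now fix $\be_0$ so that \eqref{beta} holds and $C_*\be_0\le\frac12$. The integral $\int_{Q_2}\Phi(|\nabla u|)\,dz$ is finite because $\Phi(\la)\le k\la^{p-\be_0}$. Lemma \ref{iteration} therefore bounds $\int_{Q_1}\Phi(|\nabla u|)\,dz$ by the required quantity, uniformly in $k$. As $k\to\infty$, $\Phi(\la)$ increases to $\la^{p+\ga}$, and monotone convergence completes the proof.
\end{proof}

\subsection{A pointwise bound for the solution}

The next lemma supplies the function $b$.

\begin{lemma}\label{pointwise}
Suppose that $\int_{Q_9}\psi^{p-\be}\,dz\le1$, and let $H=\cM(\psi\chi_{Q_9})$. Then, almost everywhere in $Q_2$,
\[
|v|\le CH^\mu\quad\text{where }H\le1,\qquad\qquad|v|\le CH^{\frac{n+\be}{n+2}}\quad\text{where }H>1.
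\]
\end{lemma}

\begin{proof}
Let $z\in Q_2$ be a Lebesgue point of $u$ for the cylinders $Q_{r,r^2}(z)$, with $H(z)<\infty$. Put $\alpha=\frac{n+2}{2-\be}\in[2,n+2]$, so that $1-\frac1\alpha=\frac{n+\be}{n+2}$. For $j\ge0$ let
\[
\ell_j=\min\big\{2^{j\alpha},\max\{1,H(z)\}\big\},\qquad Z_j=Q_{2^{-j},\,4^{-j}\ell_j^{2-p}}(z).
\]
By \eqref{beta} we have $1-\frac1\alpha\le\frac p2$, that is, $\alpha(2-p)\le2$. Since $\ell_0=1$ and $1\le\ell_{j+1}/\ell_j\le2^\alpha$, it follows that $Q_3\supset Z_0\supset Z_1\supset\cdots$, and that consecutive cylinders have comparable measure. The sequence $\ell_j$ is eventually constant, so $(u)_{Z_j}\to u(z)$. Hence
\begin{equation}\label{chain}
|v(z)|\le C\fint_{Q_3}|u-c|+C\sum_{j\ge0}\fint_{Z_j}|u-(u)_{Z_j}|.
\end{equation}
We estimate each term by Lemma \ref{poincare}, noting that $z\in Z_j^*\subset Q_3^*\subset Q_9$.

\medskip
\noindent\textbf{Case $H(z)\le1$.} Here $\ell_j=1$ for all $j$, and Lemma \ref{poincare} applies to every term with $\ell=H(z)$. Thus $|v(z)|\le C(H(z)+H(z)^{p-1})\le CH(z)^\mu$.

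\medskip
\noindent\textbf{Case $H(z)>1$.} The first term in \eqref{chain} is at most $C$, by the hypothesis on $\psi$. We claim that $\fint_{Z_j^*}\psi^q\le C\ell_j^q$. If $\ell_j=H(z)$, this holds by the definition of $H$. If $\ell_j=2^{j\alpha}$, then
\[
|Z_j^*|^{-1}=C2^{j(n+2)}\ell_j^{p-2}=C\ell_j^{p-\be},
\]
and the claim follows from the hypothesis and H\"older's inequality. Therefore
\[
|v(z)|\le C+C\sum_{j\ge0}2^{-j}\min\{2^{j\alpha},H(z)\}\le CH(z)^{1-\frac1\alpha}.\qedhere
\]
\end{proof}

\subsection{The reverse H\"older inequality}

\begin{lemma}\label{reverse}
If $\int_{Q_9}\psi^{p-\be}\,dz\le1$ and $\theta\in L^{p+\ga}(Q_9)$, then
\[
\int_{Q_1}|\nabla u|^{p+\ga}\,dz\le C\int_{Q_9}\big(\psi^{p-\be}+\theta^{p+\ga}\big)\,dz.
\]
\end{lemma}

\begin{proof}
Let $b=\theta+C\min\{H,H^\vartheta\}$ with $C$ large. By Lemma \ref{pointwise} and \eqref{beta}, $|v|\le b^\mu+b^\nu$ in $Q_2$. Since $\vartheta(p+\ga)\le p-\be$ and $\theta\le H$, we also have $b^{p-\be}+b^{p+\ga}\le C(H^{p-\be}+\theta^{p+\ga})$ there. Now apply Lemmas \ref{caccioppoli} and \ref{maximal}.
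\end{proof}

\section{Proof of the main result}\label{final}

\noindent\textbf{Proof of \eqref{general_est}.} Put $\varrho=\frac19\min\{\rho,\sqrt s,r_0\}$ and define $\la\ge1$ by
\[
\la^d=1+\varrho^{-n-2}\int_{2Q}\psi^{p-\be}\,dz.
\]
Let $r=\varrho\min\{1,\la^{(p-2)/2}\}$ and $\tau=\la^{2-p}r^2$. Then $r\le\varrho$ and $\tau\le\varrho^2$, and the definition of $d$ gives
\begin{equation}\label{volume}
\la^{p-\be}r^n\tau=\la^d\varrho^{n+2}\ge\int_{2Q}\psi^{p-\be}\,dz.
\end{equation}
Choose a maximal family of points $z_i=(x_i,t_i)\in Q$ that is $1$-separated in the metric $\max\{|x-x'|/r,\sqrt{|t-t'|/\tau}\}$. The congruent cylinders $P_i=Q_{r,\tau}(z_i)$ cover $Q$. The cylinders $9P_i$ lie in $2Q$ and overlap at most $C(n)$ times.

For each $i$, the function $\tilde u(x,t)=(\la r)^{-1}u(x_i+rx,t_i+\tau t)$ is a very weak solution in $r^{-1}(\Om-x_i)\times(-81,81)$ for the vector field $\la^{1-p}\cA(x_i+rx,t_i+\tau t,\la\zeta)$. This field satisfies \eqref{structure} with the same $\Lambda_0,\Lambda_1$ and with $\theta/\la$ in place of $\theta$. The new domain has thickness constants $b_0$ and $r_0/r\ge9$. By \eqref{volume}, Lemma \ref{reverse} applies to $\tilde u$. Scaling back, we get
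\[
\int_{P_i}|\nabla u|^{p+\ga}\,dz\le C\la^{\be+\ga}\int_{9P_i}\psi^{p-\be}\,dz+C\int_{9P_i}\theta^{p+\ga}\,dz.
\]
Sum over $i$ and divide by $|Q|$. We have $\la^d\le C(n)\big(1+K\fint_{2Q}\psi^{p-\be}\,dz\big)$, and $d$ is bounded below by its positive value at $\be=\be_0$. This proves \eqref{general_est}. Taking $\ga=0$ and $K=1$ gives \eqref{main_est}.

\medskip
\noindent\textbf{Proof of \eqref{qual}.} Let $J\subset(-T,T)$ be a compact interval. By \eqref{general_est} and Poincar\'e's inequality, $\nabla u$ and $u$ belong to $L^{p+\be_0}(\Om\times J)$. By \eqref{ph} and the maximal theorem, so does $u/\delta$. Hence the functions $\min\{1,(k\delta-1)_+\}u$, which vanish near $\partial\Om$, converge to $u$ in $L^{p+\be_0}(J;W^{1,p+\be_0}(\Om))$ as $k\to\infty$. Thus
\begin{equation}\label{local}
u\in L^{p+\be_0}\big(J;W_0^{1,p+\be_0}(\Om)\big).
\end{equation}

It remains to reach the final time. By \eqref{local}, $u$ is a weak solution on compact time intervals. Since $W_0^{1,p}(\Om)\subset L^2(\Om)$, the usual energy identity \cite[Chapter III]{Sho} gives
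\[
\Lambda_0\int_{t_1}^{t_2}\!\!\int_\Om|\nabla u|^p\,dx\,dt\le\frac12\|u(t_1)\|_{L^2(\Om)}^2+\int_{-T}^{T}\!\int_\Om\theta^p\,dx\,dt<\infty\qquad\text{for }-T<t_1<t_2<T.
\]
So $u\in L^p(t_1,T;W_0^{1,p}(\Om))$, and by the equation $u\in C([t_1,T];L^2(\Om))$. Continue $u$ to $(T,T+1)$ as the weak solution of $u_t=\Lambda_0\dv(|\nabla u|^{p-2}\nabla u)$ with zero lateral values and initial value $u(T)$. This solution exists for every initial value in $L^2(\Om)$ \cite[Chapter III]{Sho}. Since \eqref{structure} forces $\Lambda_0\le\Lambda_1$, the continued function solves an equation with the same structure constants on $(-T,T+1)$. Applying \eqref{local} to it with $J=[t_1,T]$ proves \eqref{qual}.\hfill$\square$

\begin{remark}
The proof also covers systems. One applies Lemma \ref{domain} to each component and adds the results.
\end{remark}

\begin{remark}\label{sharp}
We justify the claims of Remark \ref{reading}, with $p=2$.

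\emph{The initial time.} Suppose that \eqref{qual} held with $t_1=-T$ for the heat equation. The closed graph theorem would give $\|\nabla u\|_{L^{2+\be_0}}\le C\|u(-T)\|_{L^2}$. Let $u(-T)$ be a normalized Dirichlet eigenfunction with eigenvalue $k$. Then $\int_{-T}^{-T+1/k}\int_\Om|\nabla u|^2$ is a positive number independent of $k$, whereas H\"older's inequality would make it tend to zero as $k\to\infty$. Examples for every $p$ are given in \cite{LZ}.

\emph{The shape of the cylinder.} Consider a linear equation with $\theta=0$ on $2Q$. Applying \eqref{main_est} to large multiples of $u$ gives
\begin{equation}\label{false}
\Big(\fint_Q|\nabla u|^2\,dz\Big)^{\frac12}\le C\Big(\fint_{2Q}|\nabla u|^{2-\be}\,dz\Big)^{\frac1{2-\be}}.
\end{equation}
If $C$ were independent of $s$, we could let $s\to0$ in the heat equation. The corresponding inequality on balls would then hold for all finite sums of Dirichlet eigenfunctions. By density it would hold for every function in $W_0^{1,2}(\Om)$, which is false.

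\emph{The radius.} Let $n=3$ and $\Om=B_3\setminus\overline{B_{r_0}}$ with $r_0$ small; here $b_0$ is an absolute constant. Let $w=1-r_0/|x|$ and $u=\eta w$, where $\eta\in C_c^\infty(B_3)$ equals $1$ on $B_2$. Then $u$ solves \eqref{main} with $\cA=\zeta+\nabla(w-u)$, and we may take $\theta=0$ on $B_2$. Since $|\nabla u|=r_0|x|^{-2}$ in $\Om\cap B_2$, the constant in \eqref{false} for $Q=Q_1$ must blow up as $r_0\to0$.
\end{remark}

\end{document}
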